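\documentclass[letterpaper,10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathsf{T}}

\title{Exact-Repair Regeneration Codes\\ from Matrices of Trace Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact-repair regeneration codes for $(n,k,k)$ distributed storage systems are considered. Elyasi and Mohajer proved that, for every $n>k$, a file of $k^2-1$ symbols can be stored with $k$ symbols per node and repaired with $k-1$ symbols per helper. We give a proof of this theorem that takes a few lines. The file is a $k\times k$ matrix of trace zero, each node stores its product with a Vandermonde vector, and each helper sends its content modulo the vector of the failed node. This leaves one scalar missing, and the trace supplies it. The code is a determinant code in other coordinates, but the proof needs no minors, exterior algebra, random choice or induction. It is explicit and works over every finite field with at least $n$ elements.
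\end{abstract}

\section{Introduction}
A distributed storage system (DSS) protects a file of $F$ symbols by spreading it over $n$ nodes that hold $\alpha$ symbols each. In an $(n,k,d)$ regeneration code, any $k$ nodes determine the file, and a lost node can be replaced using $\beta$ symbols from each of any $d$ others. If the replacement only has to preserve these two properties, the repair is called functional, and Dimakis et al.~\cite{dimakis} showed that the tradeoff between $\alpha$ and $\beta$ is
\[
F\leq \sum\nolimits_{i=0}^{k-1}\min(\alpha,(d-i)\beta).
\]
Exact repair (ER) asks for the lost symbols themselves. Tian~\cite{tian433} showed that this is strictly more demanding, already for a $(4,3,3)$ system.

For $d=k$ the ER tradeoff is now known. The outer bound was obtained for linear codes in \cite{emt,prakash,duursma}, and recently for all codes by Tian~\cite{tian26}. When $n=k+1$, it is met by the codes of \cite{layered,goparaju}. For arbitrary $n$, Elyasi and Mohajer~\cite{source} reached the corner point next to the minimum storage regenerating (MSR) point. Their proof determines the subspace structure of linear codes at this point, counts the subspaces that are well aligned with a given code, and adds random nodes one at a time.

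Explicit constructions followed. Determinant codes~\cite{det} achieve every corner point, with a repair based on the generalized Laplace expansion. A simpler repair was given in \cite{helper}. It uses a signed matrix indexed by pairs of subsets, a bound on the rank of that matrix, and a signed summation identity. Duursma, Li and Wang~\cite{moulin} obtain the same parameters from exterior powers and coboundary operators, as the case $d=k$ of their moulin codes. The arguments of \cite{helper} and \cite{moulin} are the simplest earlier proofs that we know of.

In this work we derive the theorem of \cite{source} from one elementary identity,
\[
\tr(vu^\T)=u^\T v .
\]
It says that a matrix whose columns are all multiples of $v$ acts on $v$ as multiplication by its trace. Hence a matrix $M$ of known trace, given only modulo $v$, still determines $Mv$. This is precisely a repair property.

Storing the product of a structured message matrix with Vandermonde vectors is the product-matrix idea of Rashmi, Shah and Kumar~\cite{pm}. Moreover, our code and its repair data are equivalent to those of \cite{helper} at mode $k-1$. Our contribution is the description by the trace and the resulting proof, which we have not found in the literature. Unlike \cite{det,helper,moulin}, we treat only the corner point of \cite{source}.

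Section~\ref{sec:result} states the results. Section~\ref{sec:code} defines the code and verifies it, using no earlier result on regeneration codes. Section~\ref{sec:proof} reads off the theorem and its corollaries, and the Appendix makes the comparison with determinant codes.

\section{The Model and Main Result}
\label{sec:result}
Write $I_n=\{1,\dots,n\}$. An $(n,k,d)$ ER regeneration code with parameters $(\alpha,\beta,F)$ maps each file in $\bbF_q^F$ to node contents $W_1,\dots,W_n\in\bbF_q^\alpha$, subject to two requirements.
\begin{itemize}
\item \emph{Data recovery:} for every $\cA\subseteq I_n$ with $|\cA|=k$, the contents $(W_j)_{j\in\cA}$ determine the file.
\item \emph{Node repair:} for every $x\in I_n$ and $\cA\subseteq I_n\setminus\{x\}$ with $|\cA|=d$, each helper $j\in\cA$ can compute $\beta$ symbols from $W_j$ so that these $d\beta$ symbols determine $W_x$.
\end{itemize}
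The normalized parameters are $\bar\alpha=\alpha/F$ and $\bar\beta=\beta/F$. A pair is \emph{achievable} if it lies in the closure of the set of normalized parameters of codes. For $d=k$, the corner points of the tradeoff are
\begin{equation}
(\bar\alpha,\bar\beta)=\left(\frac{m+1}{m(k+1)},\frac{m+1}{k(k+1)}\right),\quad m\in I_k.
\label{eq:corner}
\end{equation}
The point $m=1$ is the minimum bandwidth regenerating (MBR) point, and $m=k$ is the MSR point. We are concerned with $m=k-1$, so $k\geq2$ throughout.

The following is \cite[Theorem~1]{source}, with ``large enough $q$'' replaced by an explicit bound, the same as in \cite{helper,moulin}.

\begin{thm}
\label{thm:main}
Let $n>k\geq 2$, and let $q\geq n$ be a prime power. There is a linear $(n,k,k)$ ER regeneration code over $\bbF_q$ with $(\alpha,\beta,F)=(k,k-1,k^2-1)$, and hence with
\[
(\bar\alpha,\bar\beta)=\left(\frac{k}{k^2-1},\frac{k-1}{k^2-1}\right).
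\]
\end{thm}

We also recall the two consequences drawn in \cite{source}. The first describes the segment of the tradeoff that ends at the MSR point.\footnote{In \cite[Corollary~1]{source} the ratio is printed as $\bar\alpha/\bar\beta$. The endpoints used in its proof show that $\bar\beta/\bar\alpha$ is meant.}

\begin{cor}
\label{cor:partial}
For an $(n,k,k)$ DSS with $n>k$, a positive pair with $(k-1)/k\leq\bar\beta/\bar\alpha\leq1$ is achievable if and only if $(k-1)\bar\alpha+\bar\beta\geq1$.
\end{cor}

The second gives the whole region when $k=3$.

\begin{cor}
\label{cor:n33}
For an $(n,3,3)$ DSS with $n\geq4$, a pair is achievable if and only if
\[
3\bar\alpha\geq1,\quad 2\bar\alpha+\bar\beta\geq1,\quad
4\bar\alpha+6\bar\beta\geq3,\quad 6\bar\beta\geq1 .
\]
\end{cor}

\section{Code Structure}
\label{sec:code}

\subsection{Encoding}
Choose distinct $a_1,\dots,a_n\in\bbF_q$ and put
\[
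v_i=(1,a_i,\dots,a_i^{k-1})^\T .
\]
Any $k$ of these vectors are the columns of a nonsingular Vandermonde matrix, so they form a basis of $\bbF_q^k$.

Write the $k^2-1$ file symbols into a $k\times k$ matrix $M$, leaving out the last diagonal entry, and choose that entry so that $\tr M=0$. Node $i$ stores the $k$ symbols
\[
W_i=Mv_i .
\]

\subsection{Data Recovery and Node Repair}

\begin{prop}
\label{prop:main}
In this code any $k$ nodes determine the file, and any node can be repaired exactly with $k-1$ symbols from each of any $k$ other nodes.
\end{prop}

\begin{proof}
\textbf{Data recovery:} Any $k$ nodes hold the values of $M$ on a basis, so they determine $M$.

\textbf{Node repair:} Suppose node $x$ fails. Helper $j$ forms the vector
\[
S_j=W_j-W_{j,1}\,v_x ,
\]
where $W_{j,1}$ is the first entry of $W_j$. The first entry of $S_j$ is zero, and the helper sends the other $k-1$.

Let $u^\T$ be the first row of $M$, and let $N=M-v_xu^\T$. Then $S_j=Nv_j$, so the $k$ helpers reveal $N$ on a basis and thereby determine it. Since $\tr M=0$, we have $\tr N=-u^\T v_x$. Therefore
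\begin{equation}
W_x=Nv_x+(u^\T v_x)\,v_x=Nv_x-(\tr N)\,v_x ,
\label{eq:repair}
\end{equation}
which the replacement node can compute from $N$.
\end{proof}

As an illustration, take a $(5,3,3)$ DSS over $\bbF_5$ with $a_i=i-1$ and
\[
M=\begin{pmatrix}1&2&0\\3&1&4\\0&2&3\end{pmatrix}.
\]
The five nodes store $(1,3,0)$, $(3,3,0)$, $(0,1,1)$, $(2,2,3)$ and $(4,1,1)$. To repair node $2$, whose vector is $(1,1,1)^\T$, nodes $1$, $3$ and $4$ send $(2,4)$, $(1,1)$ and $(0,1)$. These give
\[
N=\begin{pmatrix}0&0&0\\2&4&4\\4&0&3\end{pmatrix},\qquad \tr N=2,
\]
and \eqref{eq:repair} returns $(0,0,2)-2\,(1,1,1)=(3,3,0)$.

\begin{remark}
The message $S_j$ does not depend on the other helpers. Also, the repair never uses the fact that node $x$ existed before. A running system can therefore be enlarged by taking an unused element of $\bbF_q$ and ``repairing'' the corresponding node, with no change to the old nodes. This replaces the random extension step of \cite{source}, which we neither use nor reprove.
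\end{remark}

\section{Proof of the Main Results}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The code of Section~\ref{sec:code} is linear, with $F=k^2-1$ and $\alpha=k$. By Proposition~\ref{prop:main}, it is an $(n,k,k)$ ER code with $\beta=k-1$.
\end{proof}

The corollaries follow by the same standard steps as in \cite{source}.

\begin{proof}[Proof of Corollary~\ref{cor:partial}]
In any code, repair node $k$ from nodes $1,\dots,k-1$ and $k+1$. This shows that $W_1,\dots,W_{k-1}$ and the message of node $k+1$ determine $W_k$, and hence the file. Thus $F\leq(k-1)\alpha+\beta$.

In the given range of $\bar\beta/\bar\alpha$, the line $(k-1)\bar\alpha+\bar\beta=1$ is the segment from $(1/k,1/k)$ to the point of Theorem~\ref{thm:main}. An $[n,k]$ Reed--Solomon code, with each helper sending its only symbol, attains $(1/k,1/k)$. Space-sharing gives the segment, and either budget may be increased.
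\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:n33}]
Tian~\cite{tian433} proved that every $(4,3,3)$ ER code satisfies the four inequalities, and any four nodes of an $(n,3,3)$ code form such a code.

Conversely, the region has the vertices $(1/3,1/3)$, $(3/8,1/4)$ and $(1/2,1/6)$. The first is attained by a Reed--Solomon code and the second by Theorem~\ref{thm:main}. The third is attained by the MBR code of \cite{pm}: the file is a symmetric $3\times3$ matrix $M$, node $i$ stores $Mv_i$, and helper $j$ sends the symbol $v_x^\T Mv_j=v_j^\T W_x$. Any three such symbols determine $W_x$. Space-sharing completes the proof.
\end{proof}

\appendices
\section{Relation to Determinant Codes}
This comparison is not needed for the proofs above.

At mode $m=k-1$, the code of \cite{det,helper} has a message matrix $D$ with rows indexed by $I_k$ and columns indexed by the $(k-1)$-subsets of $I_k$. Node $i$ stores $v_i^\T D$, and there is one parity equation,
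\[
\sum\nolimits_{c\in I_k}(-1)^c\,D_{c,\,I_k\setminus\{c\}}=0 .
\]
Put $M_{c,r}=(-1)^cD_{r,\,I_k\setminus\{c\}}$. The parity equation becomes $\tr M=0$, and the stored symbols become the entries of $Mv_i$, up to sign and order. In the language of \cite{moulin}, this change of coordinates is the standard identification of the $(k-1)$-th exterior power of a $k$-dimensional space with its dual.

In these coordinates, helper $j$ in \cite{helper} forms the $\binom k2$ signed minors
\[
(-1)^{b+c}\left(v_{x,b}W_{j,c}-v_{x,c}W_{j,b}\right),\qquad b<c .
\]
One proposition there shows that the minors can be compressed to $k-1$ symbols. A second shows that signed sums of the decoded minors return the lost content.

The minors with $b=1$ are, up to sign, the symbols sent in Proposition~\ref{prop:main}. Reading them as $W_j$ modulo $v_x$ makes the other minors unnecessary, and with them the rank bound. Reading the parity equation as a trace replaces the summation identity by $\tr(v_xu^\T)=u^\T v_x$. So the argument is shorter than that of \cite{helper} even when the latter is restricted to this one mode.

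\begin{thebibliography}{99}
\bibitem{dimakis} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{tian433} C.~Tian, ``Characterizing the rate region of the $(4,3,3)$ exact-repair regenerating codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~32, no.~5, 2014.

\bibitem{emt} M.~Elyasi, S.~Mohajer, and R.~Tandon, ``Linear exact repair rate region of $(k+1,k,k)$ distributed storage systems: A new approach,'' in \emph{Proc. IEEE ISIT}, 2015.

\bibitem{prakash} N.~Prakash and M.~N. Krishnan, ``The storage-repair-bandwidth trade-off of exact repair linear regenerating codes for the case $d=k=n-1$,'' arXiv:1501.03983, 2015.

\bibitem{duursma} I.~Duursma, ``Shortened regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~2, 2019.

\bibitem{tian26} C.~Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189, 2026.

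\bibitem{layered} C.~Tian, B.~Sasidharan, V.~Aggarwal, V.~A. Vaishampayan, and P.~V. Kumar, ``Layered, exact-repair regenerating codes via embedded error correction and block designs,'' arXiv:1408.0377, 2014.

\bibitem{goparaju} S.~Goparaju, S.~El~Rouayheb, and R.~Calderbank, ``New codes and inner bounds for exact repair in distributed storage systems,'' in \emph{Proc. IEEE ISIT}, 2014.

\bibitem{source} M.~Elyasi and S.~Mohajer, ``A probabilistic approach towards exact-repair regeneration codes,'' arXiv:1510.02032, 2015.

\bibitem{det} M.~Elyasi and S.~Mohajer, ``Determinant coding: A novel framework for exact-repair regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~12, 2016.

\bibitem{helper} M.~Elyasi and S.~Mohajer, ``Determinant codes with helper-independent repair for single and multiple failures,'' arXiv:1812.01142, 2018.

\bibitem{moulin} I.~Duursma, X.~Li, and H.-P. Wang, ``Multilinear algebra for distributed storage,'' arXiv:2006.08911, 2020.

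\bibitem{pm} K.~V. Rashmi, N.~B. Shah, and P.~V. Kumar, ``Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.
\end{thebibliography}

\end{document}
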